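\documentclass[twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\stmt}[1]{\par\smallskip\textbf{#1.}\ }

\begin{document}

\title{Topological protection of spatial coherence singularities
in nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coherence singularities imprinted by a vortex mask
of charge $m$ survive in a saturable nonlinear medium at every
distance, power and degree of coherence, with no assumption of
stability or symmetry. The mutual coherence function keeps the net
charge $m$, and for odd $m$ the cross-correlation always has zeros.
We also determine which part of the ring structure is protected. A
circular Gaussian--Schell vortex has at least $|m|$ ring dislocations
in a linear medium, but a nonlinear medium guarantees only their
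number modulo two. For every $|m|\ge2$ we construct a beam that is
left with no ring ($m$ even) or with one ($m$ odd).
\end{abstract}

\maketitle

A coherent wave carries a vortex wherever its phase winds around a
point of zero amplitude~\cite{Nye}. The winding number is an integer,
and this is why {\em optical vortices} tolerate strong distortions of
the beam. In free space, the total charge behind a phase mask can be
read from the weak field far from the axis~\cite{Berry,Kovalev}.

In partially incoherent light the core fills in, and the singularity
has to be sought in the correlations of the field. Palacios {\em et
al.}~\cite{Palacios} found it as a {\em ring dislocation} of the
cross-correlation between opposite points of the beam. Later work on
linear propagation showed that a vortex of charge $m$ produces $|m|$
rings in the far field~\cite{Yang12}, or $2p+|m|$ rings for a weakly
coherent beam of radial index $p$~\cite{Yang13}, and related the
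correlations to the source for all Laguerre--Gauss
profiles~\cite{Zhang}. Ring counting has become a way of measuring
the charge.

Much less is known in {\em nonlinear media}, where the incoherent
components interact. Incoherence can suppress the break-up of a
self-focusing vortex~\cite{Jeng}. Motzek, Kivshar and
Swartzlander~\cite{Motzek04} simulated such a stabilized
single-charge beam, saw that its ring persists, and explained this
qualitatively with three guided modes. An extended
study~\cite{Motzek05} reported that the ring disintegrates when the
beam breaks up. To our knowledge, no proof of persistence has been
given, and it has remained unknown whether stability is needed and
whether ring counting stays valid.

This Letter has two aims. The first is to prove that the
singularities persist for stable and unstable beams alike, by a
mechanism that does not involve soliton formation. The second is to
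show that a nonlinear medium protects the number of rings {\em modulo
two}, and nothing more.

We use the model of Ref.~\cite{Motzek04}. The field $E(\rr,z)$,
$\rr\in\mathbb R^2$, is a random amplitude, or equivalently the vector
of its mutually incoherent components~\cite{Christodoulides}. It takes
values in a Hilbert space with norm $|\cdot|$, so that $I=|E|^2$ is the
mean intensity. With $\Delta=\nabla_\perp^2$,
\begin{equation}
i\partial_zE+\Delta E+N(E)=0,\quad N(E)=\eta(|E|^2)E.
\label{nls}
\end{equation}
The response $\eta$ is real and smooth, with
\begin{equation}
\eta(0)=0,\quad |\eta^{(n)}(I)|\le C_n(1+I)^{-n}\quad(n\ge0).
\label{eta}
\end{equation}
This includes $\eta=\pm I/(1+sI)$, $s>0$. The Kerr law is covered on
any interval where the intensity is bounded, since $\eta$ may be
altered above the peak value. All derivatives of $N$ of order one or
higher are bounded. Hence Eq.~(\ref{nls}) has a unique global solution
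in $L^2$, which is a Lipschitz function of its input.

The input is
\begin{equation}
E_0(\rr)=r^ae^{im\varphi}U(\rr)+W(\rr),\quad U(0)\ne0,
\label{input}
\end{equation}
where $m\ne0$ is an integer, $a\ge0$, and $a-|m|\ne0,2,4,\dots$. The
last condition says that the core $r^ae^{im\varphi}$ is not a
polynomial. The illumination $U$ and the background $W$ are arbitrary
random fields of Schwartz class, that is, smooth and rapidly decaying
with all derivatives. A plain spiral phase mask has $a=0$, and the
beam of Ref.~\cite{Motzek04} has $a=2$, $m=1$.

The mutual coherence function and the cross-correlation are
\[
\Gamma(\rr_1,\rr_2)=\langle E^*(\rr_2)E(\rr_1)\rangle,\quad
X(\rr)=\Gamma(-\rr,\rr).
\]
Inputs with the same $\Gamma$ differ by an isometry of the amplitudes,
which commutes with Eq.~(\ref{nls}). So $\Gamma$ is determined by its
input value $\Gamma_0$ and inherits its symmetries. We call a beam
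{\em inversion symmetric} if
$\Gamma_0(-\rr_1,-\rr_2)=\Gamma_0(\rr_1,\rr_2)$. Since
$X(-\rr)=X^*(\rr)$ always holds, $X$ is then real. A {\em
Gaussian--Schell} beam has $E_0=A(\rr)e^{i\qq\cdot\rr}$, with a
deterministic profile $A$ and a Gaussian random tilt $\qq$, so that
\begin{equation}
\Gamma_0=A(\rr_1)A^*(\rr_2)e^{-\theta^2|\rr_1-\rr_2|^2},\quad\theta>0.
\label{gsm}
\end{equation}
It is {\em circular} if $A$ has charge $m$, meaning that it is
$e^{im\varphi}$ times a function of $r$. Then $X$ depends only on $r$,
and a {\em ring} is a sign change of $X$. Our main result is as
follows.

\stmt{Theorem 1}{\em For the input (\ref{input}) and every $z>0$:

(a) For all $\rr_2$ outside a bounded set, the zeros of
$\Gamma(\cdot,\rr_2)$ lie in a bounded region and have total charge
$m$.

(b) If $m$ is odd, $X$ has zeros. More precisely, each straight line
through the axis either meets a zero or has an odd total charge on
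each side.

(c) For an inversion symmetric beam, $X$ has the sign $(-1)^m$ far
from the axis. If the beam is also Gaussian--Schell with $A\ne0$
almost everywhere, then $X(0)>0$. In that case the zeros of $X$ enclose
the axis for odd $m$, and for a circular beam the number of rings, if
finite, equals $m$ modulo two.}
\smallskip

For a single-charge input, the break-up seen in Ref.~\cite{Motzek05}
can therefore deform the ring, split it into points or push it into
dim regions, but it cannot remove all singularities. The reason is
that the center of the mask acts as a point source of a fully coherent
{\em halo}, which leaves the beam too quickly to be altered by it.

\stmt{Theorem 2}{\em For the input (\ref{input}) and every $z>0$ there
is a constant $c_z\ne0$, depending only on $z$, $a$ and $m$, such that
\begin{equation}
E=c_z\frac{e^{ir^2/4z}}{r^{a+2}}
\left[e^{im\varphi}U(0)+O(r^{-1/8})\right]
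\label{halo}
\end{equation}
as $r\to\infty$. The error is uniform in $\varphi$, for $U$ and $W$ in
bounded sets of the Schwartz class, and for all $\eta$ that obey
(\ref{eta}) with the same constants.}
\smallskip

Let us first deduce Theorem 1. By Eq.~(\ref{halo}), the phase of
$\Gamma(\cdot,\rr_2)$ winds $m$ times on every large circle whenever
$\langle E^*(\rr_2)U(0)\rangle\ne0$. A second use of Eq.~(\ref{halo})
shows that this holds for all large $r_2$, which proves (a). Likewise,
\begin{equation}
X=(-1)^m|c_z|^2|U(0)|^2r^{-2a-4}\,[1+o(1)].
\label{Xtail}
\end{equation}
Let $m$ be odd, and suppose that $X\ne0$ on a line through the axis.
Then $X(0)=I(0)>0$, and the phase of $X$ is a continuous odd function
on that line. By Eq.~(\ref{Xtail}) it tends to $\pm(2n+1)\pi$ at the
two ends, and it hardly changes along a large semicircle joining them.
The enclosed charge is thus odd, which proves (b). A similar count
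underlies the $\mathbb Z_2$ index of Kane and Mele~\cite{Kane}. Part
(c) follows from Eq.~(\ref{Xtail}) and from $I(0)>0$, which is shown
after the lemma below.

The proof of Theorem 2 is a pointwise version of the principle that
the nonlinear part of a Schr\"odinger wave is smoother than its free
part~\cite{Bona}. We use the standard operator
\[
J=\rr+2iz\nabla=e^{iz\Delta}\,\rr\,e^{-iz\Delta}
=e^{ir^2/4z}(2iz\nabla)e^{-ir^2/4z}
\]
(see Ref.~\cite{Cazenave}), and write $\|\cdot\|$ for the $L^2$ norm.
Fix $L>0$ and let $0<z\le L$. A family of inputs is {\em bounded} if
the norms $\|E_0\|_{H^\kappa}$, $\|r^nE_0\|$ and
$\|\partial_\varphi^nE_0\|$ are bounded on it for each $\kappa<1$ and
$n\ge0$. The letter $b$ stands for functions $b(z)\ge1$ whose norm in
$L^p(0,L)$ is bounded for each $p<\infty$. These bounds, and the
constants in $\lesssim$, are uniform over the family.

Each component of $E$ solves the linear equation with the induced
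index $V=\eta(I)$. Let $T$ be its propagator from $0$ to $L$, and put
$S=e^{-iL\Delta}T$. Let $\Sigma^n$ be the space with norm
$\|(1+r)^nf\|$.

\stmt{Lemma}{\em On a bounded family of inputs:

(i) $\|E\|_\infty\le b$, and for $D=\nabla$, $\partial_\varphi$ or $J$,
\[
\|D^nE\|\lesssim\|D^nE_0\|,\quad \|D^nN(E)\|\le b\,\|D^nE_0\|,
\]
where $J=\rr$ at $z=0$.

(ii) $S$ and $S^{-1}$ are bounded on every $\Sigma^n$, and $S$ depends
continuously, in operator norm, on $E_0\in L^2$.

(iii) For inputs $\lambda E_0^\lambda$, with $E_0^\lambda\to E_0$ in
$L^2$ within the family as $\lambda\to0$, and with $u=e^{iz\Delta}E_0$,
\[
S=1+i\lambda^2\eta'(0)\int_0^Le^{-iz\Delta}|u|^2e^{iz\Delta}\dd z
+o(\lambda^2).
\]}

{\em Proof.} Lipschitz dependence, applied to translates of $E_0$,
bounds $E$ and $N(E)$ in $H^\kappa$ for $\kappa<1$. The Strichartz and
Sobolev inequalities give
\[
\|e^{iz\Delta}f\|_{L^p_zL^\infty}\lesssim\|f\|_{H^\kappa}
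\]
for $p>2$ and $\kappa>1-2/p$~\cite{Cazenave}. By Minkowski's inequality
this also holds for vector $f$. Duhamel's formula then gives
$\|E\|_\infty\le b$. The chain rule and the Gagliardo--Nirenberg (GN)
inequalities give Moser's estimate~\cite{Taylor}
\[
\|D^nN(E)\|\lesssim(1+\|E\|_\infty)^{n-1}\|D^nE\|.
\]
For $\partial_\varphi$ we apply it on each circle, and for $J$ we apply
it to $e^{-ir^2/4z}E$. Each $D$ commutes with $i\partial_z+\Delta$, so
Gronwall's inequality gives (i). These steps hold uniformly for the
Picard iterates, so no regularity has been presupposed.

Since $\eta(0)=0$, the same chain rule gives
\[
\|(z\nabla)^nV\|\lesssim\|E\|_\infty(1+\|E\|_\infty)^n\|J^nE\|,
\]
and $\|V\|_\infty\lesssim\|E\|_\infty^2$. The GN inequality
$\|\nabla^jV\|_\infty^2\lesssim\|V\|_\infty\|\nabla^{2j+1}V\|$, $j\ge1$,
then yields
\begin{equation}
\|(z\nabla)^jV\|_\infty\le b\,z^{-1/2}\quad(j\ge0).
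\label{Vbound}
\end{equation}
The operator $S$ is generated by $ie^{-iz\Delta}Ve^{iz\Delta}$. Because
$[J,V]=2iz\nabla V$, the norm of this generator on $\Sigma^n$ is at
most a constant times $\max_{j\le n}\|(z\nabla)^jV\|_\infty$. This is
bounded in $L^{3/2}(0,L)$, so the Dyson series for $S^{\pm1}$ converge.
If the inputs converge in $L^2$, then by (i) and interpolation
$e^{-ir^2/4z}E$ converges in every $H^n$ at each $z>0$. Hence $V$
converges uniformly with all derivatives. By the $L^{3/2}$ bound, the
generators converge in $L^1(0,L)$, which proves (ii).

For (iii), $E/\lambda$ solves Eq.~(\ref{nls}) with the response
$\eta(\lambda^2I)$, which obeys (\ref{eta}) with the same constants for
$\lambda\le1$. So (i) holds for $E/\lambda$, the bound (\ref{Vbound})
holds for $V/\lambda^2$, and Duhamel's formula gives $E/\lambda\to u$ in
$L^2$. Thus $V/\lambda^2\to\eta'(0)|u|^2$ in the sense just described.
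\hfill$\square$
\smallskip

Since $\Sigma^2\subset L^1$ and $S$ is onto, $f\mapsto(Tf)(0)$ is a
nonzero bounded functional on $\Sigma^2$. It equals $\int Bf\,\dd\rr$
for some $B\ne0$ with $(1+r)^{-2}B\in L^2$. For a Gaussian--Schell
beam, therefore,
\[
I(0,L)=\Big\langle\Big|\int BAe^{i\qq\cdot\rr}\dd\rr\Big|^2\Big\rangle .
\]
If $A\ne0$ almost everywhere, $BA$ is a nonzero integrable function,
and $I(0,L)>0$ as claimed.

{\em Proof of Theorem 2.} We work at $z=L$. The Fourier transform of
$r^ae^{im\varphi}$ is homogeneous and has charge $m$, so it equals
$ck^{-a-2}e^{im\varphi}$ for $\kk\ne0$. Here $c\ne0$, because only
polynomials have transforms supported at the origin. Convolving with
the transform of $e^{ir^2/4L}U$, we get
$ck^{-a-2}e^{im\varphi}U(0)+O(k^{-a-3})$. By the Fresnel formula, the
free wave $u=e^{iL\Delta}E_0$ thus obeys Eq.~(\ref{halo}), with
$c_L=c(2L)^{a+2}/4\pi iL$. It remains to bound
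\[
E-u=i\int_0^Le^{i(L-z)\Delta}N(E)\,\dd z .
\]
Put $\nu=a+1$. We claim that for large $\rho$
\begin{equation}
\|E-u\|_{L^2(r>\rho)}\lesssim\rho^{-\nu-2/3}.
\label{gain}
\end{equation}

We need two tools. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to
$0$ on $[2,\infty)$. For $h\le1$, let $E^h$ be the solution obtained by
multiplying the first term of (\ref{input}) by $1-\chi(r/h)$. These
inputs and $E_0$ form a bounded family, since a dyadic piece of the
core at radius $d$ has $H^\kappa$ norm $O(d^{\nu-\kappa})$. Scaling,
Lipschitz dependence and the lemma give, for $n>\nu$,
\begin{equation}
\begin{gathered}
\|E-E^h\|\lesssim h^\nu,\quad\|\nabla^nE^h\|\lesssim h^{\nu-n},\\
\|\nabla^nN(E^h)\|\le b\,h^{\nu-n}.
\end{gathered}
\label{approx}
\end{equation}
Next, if $D_1$ and $D_2$ are real linear combinations of $x$ and
$i\partial_x$, then
\begin{equation}
\|(D_1+D_2)^nf\|\lesssim\|D_1^nf\|+\|D_2^nf\|,
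\label{pair}
\end{equation}
with a constant depending only on $n$. Indeed, unless they are
proportional, a linear canonical transformation turns them into
$\zeta x$ and $\pm i\zeta\partial_x$ for some $\zeta>0$. Then
(\ref{pair}) is the usual equivalence of norms for the harmonic
oscillator. We apply it to each Cartesian component. The position
operator of the plane $L$, carried back freely to the plane $z$, is
\begin{equation}
M=J-2iL\nabla=(1-L/z)J+(L/z)\,\rr .
\label{M}
\end{equation}
So a source $f$ at $z$ contributes at most $\|f\|$, and also at most a
constant times $\rho^{-n}\|M^nf\|$, to the left side of (\ref{gain}).

For $z\le\rho^{-3/4}$ take $h=1/\rho$. The difference $N(E)-N(E^h)$ has
norm $O(\rho^{-\nu})$. The first form of $M$ gives
$\|M^nN(E^h)\|\le b\rho^{n-\nu}$. These distances therefore contribute
at most
\[
\rho^{-\nu}\int_0^{\rho^{-3/4}}b\,\dd z\lesssim\rho^{-\nu-2/3},
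\]
by H\"older's inequality with $p=9$.

For $z\ge\rho^{-3/4}$ put $K=\rho^{19/20}$ and $R=zK\ge\rho^{1/5}$, and
take $n$ large. The inner source $f=\chi(r/R)N(E)$ has
$\|r^nf\|\lesssim R^n$ and $\|J^nf\|\le b$. The second form of $M$ gives
$\|M^nf\|\le bK^n$. Its contribution is $O(\rho^{-n/20})$, which is
negligible.

For the outer source take $h=1/K$. From $\rr=J-2iz\nabla$,
(\ref{approx}) and (\ref{pair}),
\[
\|E\|_{L^2(r>R/2)}\lesssim K^{-\nu}+R^{-n}(1+z^nK^{n-\nu})
\lesssim K^{-\nu}.
\]
The field $G=[1-\chi(2r/R)]e^{-ir^2/4z}E$ thus has
$\|G\|\lesssim K^{-\nu}$, and $\|\nabla^nG\|\lesssim z^{-n}$ by the
lemma. The GN inequality gives
$\|G\|_\infty\lesssim z^{-1}K^{-\nu(1-1/n)}$. As
$|N(E)|\lesssim|E|^3$,
\[
\|[1-\chi(r/R)]N(E)\|\lesssim z^{-2}K^{-\nu(3-2/n)}.
\]
For $n\ge20$ and $\nu\ge1$, the integral of this over
$z\ge\rho^{-3/4}$ is $O(\rho^{-\nu-1})$. This proves (\ref{gain}).

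Finally, consider $e^{-ir^2/4L}(E-u)$ on the cylinder
$\rho<r<\rho+1$ with the measure $\dd r\,\dd\varphi$. By (\ref{gain}),
its $L^2$ norm there is $O(\rho^{-\nu-7/6})$. By the lemma, its
derivatives $\partial_r^n$ and $\partial_\varphi^n$ are bounded in
$L^2$. The GN inequality bounds its maximum by a constant times
$\rho^{-(\nu+7/6)(1-1/n)}$. For large $n$ this is
$O(\rho^{-a-2-1/8})$. All constants have the stated uniformity.
\hfill$\square$
\smallskip

At fixed $z>0$, the lemma and interpolation also show that $E^h\to E$
uniformly. The winding numbers in Theorem 1 therefore survive, on any
fixed large contour, if the center of the mask is rounded on a small
enough scale.

Theorem 1 does not say where the singularities are. For symmetric
beams they can be located by conservation of parity, that is, of the
Wigner function at the origin~\cite{Royer}. This argument also applies
to smooth cores, such as Laguerre--Gauss modes.

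\stmt{Theorem 3}{\em Consider a Gaussian--Schell beam of power
$\mathcal P$ whose profile $A$ is odd under $\rr\to-\rr$, nonzero almost
everywhere, and of the form (\ref{input}) with $U=0$ allowed. Put
\[
Q=\int|A|^2e^{-4\theta^2r^2}\dd\rr>0 .
\]
At every $z>0$, $X$ changes sign inside each disc around the axis that
carries a power of at least $\mathcal P-Q$.}
\smallskip

{\em Proof.} The index $V$ is even, so $E(\rr)$ and $E(-\rr)$ obey the
same unitary evolution. Their scalar product $\int X\dd\rr$ is
conserved, and equals $-Q$ by Eq.~(\ref{gsm}). Since $|X|\le I$, the
integral of $X$ over the disc is at most $-Q+Q=0$. But $X(0)>0$.
\hfill$\square$
\smallskip

For the profile $A\propto r^2e^{-r^2/\sigma^2}e^{i\varphi}$ of
Ref.~\cite{Motzek04}, $Q/\mathcal P=(1+2\theta^2\sigma^2)^{-3}$. The
parameters given there correspond to $\sigma=1.5$ and
$\theta\approx0.153$. About $74\%$ of the power or more then lies
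outside the innermost ring, at all distances and whatever the strength
of the nonlinearity.

We now turn to the number of rings. Linear propagation leaves at least
$|m|$ of them for {\em every} radial profile. In a nonlinear medium,
the minimum allowed by Theorem 1(c) is attained.

\stmt{Theorem 4}{\em (a) If $\eta\equiv0$, every circular
Gaussian--Schell beam with a nonzero integrable profile has at least
$|m|$ rings at each $z>0$.

(b) Let $\eta'(0)\ne0$ and $|m|\ge2$, and let $a$ be as in
(\ref{input}). There are a circular Gaussian--Schell input of the form
(\ref{input}) and a distance $L$ at which $X$ has no zero if $m$ is
even, and exactly one ring if $m$ is odd.}
\smallskip

{\em Proof of (a).} The Fresnel formula gives
$E=e^{ir^2/4z}g(\rr-2z\qq)$, where $g\not\equiv0$ is bounded,
continuous and of charge $m$. Put $\mu=(4z\theta)^{-2}$ and
$H=ge^{-\mu r^2/2}$. Averaging over $\qq$,
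\[
e^{-\mu r^2}X(\rr)\propto\int H(\rr'-\rr)H^*(\rr'+\rr)\,\dd\rr' .
\]
The Fourier transform of this is proportional to $|\hat H(\kk/2)|^2$.
That is $O(k^{2|m|})$, because $\hat H$ is smooth and has charge $m$.
Hence
\[
\int r^{2j}e^{-\mu r^2}X\,\dd\rr=0\quad(0\le j<|m|).
\]
If $X$ changed sign only at fewer than $|m|$ radii $r_i$, then
$X\prod_i(r^2-r_i^2)$ would have one sign and zero weighted integral.
This is impossible, since $X(0)>0$.
\hfill$\square$
\smallskip

{\em Proof of (b).} As in Ref.~\cite{Motzek04}, we view the beam as an
incoherent sum of modes of definite charge, but we keep all of them.
By reflection we may take $m\ge2$. With $w=x+iy$, Eq.~(\ref{gsm}) is
represented exactly by the modes
\[
E_{jn}=\frac{\theta^{j+n}}{\sqrt{j!\,n!}}\,w^{*j}w^n
Ae^{-\theta^2r^2}\quad(j,n\ge0).
\]
They keep their charges $m-j+n$, since $V$ is radial. Thus
$X=\sum(-1)^{m-j+n}|E_{jn}|^2$ in every plane.

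First we reduce the ring count to a polynomial. Let $T$ be the
propagator induced by the coherent beam $A$. For $0\le l\le m$ write
\[
T\big[(w^*/4iL)^{m-l}A\big]=w^lg_l(r)/l!\,,
\]
where $g_l$ is smooth and even, and put
\[
\alpha_l=g_l(0),\qquad
\Pi(t)=\sum_{l=0}^m\frac{|\alpha_l|^2(-t)^l}{l!^2\,(m-l)!}.
\]
Suppose that $g_m$ has no zero on $[0,\infty)$, that $\alpha_0\ne0$, and
that the positive roots of $\Pi$ are simple. We show that for small
$\theta$ the zeros of $X(\cdot,L)$ are simple and correspond to these
roots.

By Theorem 2 there are no zeros beyond some radius $R$ independent of
$\theta\le1$. For $r\le R$ we use part (ii) of the lemma, and the fact
that $e^{iL\Delta}$ maps $\Sigma^{k+2}$ into $C^k$ on bounded sets. The
modes with $j+n>m$ contribute $O(\theta^{2m+2})$ in $C^1$, because the
sum of their squared input norms in any $\Sigma^k$ has this order. A
mode with $j+n\le m$ has intensity $\theta^{2(j+n)}r^{2(m-j+n)}$ times a
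function bounded in $C^1$. Hence
\begin{align*}
X={}&\sum_{l=0}^m\frac{(4L\theta)^{2(m-l)}(-r^2)^l}{l!^2\,(m-l)!}
\big(|g_l(r)|^2+o(1)\big)\\
&+O\big(\theta^2(\theta+r)^{2m}\big).
\end{align*}
For $C\theta\le r\le R$ with $C$ large, the term $l=m$ dominates and
$X\ne0$. For $r=4L\theta\xi$ with $\xi$ bounded,
$(4L\theta)^{-2m}X\to\Pi(\xi^2)$ in $C^1$. This proves the reduction.

Next we compute $\alpha_l$ at low power. We have
$e^{iL\Delta}w^*e^{-iL\Delta}=w^*+4iL\partial_w$. In free space all
$\alpha_l$ are therefore equal to
\[
\beta(A)=\partial_w^m(e^{iL\Delta}A)(0).
\]
If $\beta\neq0$, then $\Pi$ is a multiple of the Laguerre polynomial of
degree $m$, with its $m$ positive roots. To escape from this, choose
$A_*$ with $\beta(A_*)=0$, and put
\[
A=\lambda(A_*+\lambda^2\gamma A_1),\quad
A_1=e^{-iL\Delta}(w^me^{-r^2})/m!\,.
\]
Then $\beta(A_1)=1$, and part (iii) of the lemma gives
\begin{gather}
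\alpha_l=\lambda^3[\gamma+t_l+o(1)],\label{alpha}\\
t_l=i\eta'(0)\int_0^L\partial_w^l\,
e^{i(L-z)\Delta}(|u|^2u_l)(0)\,\dd z,\nonumber
\end{gather}
where $u$ and $u_l$ are the free waves with inputs $A_*$ and
$(w^*/4iL)^{m-l}A_*$.

We claim that for any $\Lambda$ there are $L$ and a Schwartz profile
$A_*$ of charge $m$ with
\begin{equation}
\beta(A_*)=0,\qquad |t_0|>\Lambda\max_{l\ge1}|t_l| .
\label{swave}
\end{equation}
The idea is to put a tight focus midway, where it scatters mainly into
the mode of charge zero. Let $L=2Z$ and $A_*=e^{-iZ\Delta}v_0$. Take
$\hat v_0=f(k)e^{im\varphi}$, with $f$ smooth, real and compactly
supported in $(0,\infty)$. Then $\int w^{*m}v_0\,\dd\rr=0$, whereas
$\beta(A_*)\propto\int w^{*m}e^{ir^2/4Z}v_0\,\dd\rr$. We can thus make
$\beta(A_*)=0$ by adding to $v_0$ a multiple of $w^me^{-r^2}$ that
vanishes as $Z\to\infty$.

With $\tau=z-Z$, we have $u=e^{i\tau\Delta}v_0$ and
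\[
u_l=e^{i\tau\Delta}\big(\tfrac12\partial_w+w^*/8iZ\big)^{m-l}v_0 .
\]
Put $Y_l=e^{-i\tau\Delta}(|u|^2u_l)$. The operator $\rr+2i\tau\nabla$
obeys a Leibniz rule on the product $uu^*u_l$. It maps free waves with
Schwartz data to such waves, and these are uniformly
$O((1+|\tau|)^{-1})$. Hence
$\|Y_l\|_{\Sigma^n}\lesssim(1+|\tau|)^{-2}$, uniformly for large $Z$.
The Fresnel formula gives
\[
t_l=\frac{\eta'(0)}{4\pi Z}\int_{-Z}^Z\!\int
\Big(\frac{w^*}{4iZ}\Big)^le^{ir^2/4Z}\,Y_l\,\dd\rr\,\dd\tau .
\]
So $t_l=O(Z^{-1-l})$. By dominated convergence, $Zt_0$ tends to a
nonzero multiple of
$\int_{-\infty}^\infty\!\int|u|^2\partial_w^mu\,\dd\rr\,\dd\tau$,
evaluated for the uncorrected $v_0$.

In Fourier variables the $\tau$ integral gives
$\pi\delta(\kk_1\cdot\kk_2)$. The last expression is then a nonzero
multiple of
\[
\int_0^\infty\!\!\!\int_0^\infty\! f(k_1)f(k_2)f(k_3)\,
k_1^m\cos(m\phi)\,\dd k_1\dd k_2 ,
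\]
where $k_1=k_3\sin\phi$ and $k_2=k_3\cos\phi$. Let $f\ge0$ consist of
three narrow bumps at $\sin\phi_0$, $\cos\phi_0$ and $1$, with
$\phi_0>0$ small. Only the neighborhoods of
$(k_1,k_2)=(\sin\phi_0,\cos\phi_0)$ and of its mirror image contribute.
The symmetrized kernel there is close to
\[
\sin^m\!\phi_0\cos m\phi_0+\cos^m\!\phi_0\cos(m\pi/2-m\phi_0).
\]
This is $\pm1+O(\phi_0^2)$ for even $m$, and $\pm m\phi_0+O(\phi_0^3)$
for odd $m\ge3$. The integral is thus nonzero, and (\ref{swave}) holds
for large $Z$.

It remains to insert the core and to keep $g_m$ away from zero. Add to
$A_*$ a small multiple of $r^ae^{im\varphi}e^{-r^2}$, and a multiple of
$A_1$ that restores $\beta=0$. The free output is then
$w^mr^2\psi(r)$ with $\psi$ smooth. Adding
$\epsilon\,e^{-iL\Delta}(w^mr^2e^{-r^2})$ keeps $\beta=0$ and changes
$\psi$ to $\psi+\epsilon e^{-r^2}$. The curve $-\psi(r)e^{r^2}$ has zero
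area, so an arbitrarily small complex $\epsilon$ makes $\psi$ free of
zeros on $[0,\infty)$. The $t_l$ are polynomials in the added
coefficients and their conjugates, so (\ref{swave}) persists.

Put $\delta=|t_0|/\Lambda$ and
$\gamma=-t_m+\delta\,\psi(0)/|\psi(0)|$. Theorem 2, applied to
$E/\lambda$, shows that $g_m\ne0$ beyond a radius independent of small
$\lambda$. Inside that radius, the lemma and Taylor's formula give
\[
\frac{g_m}{\lambda}=\lambda^2\Big[\delta\frac{\psi(0)}{|\psi(0)|}
+o(1)\Big]+r^2\big[m!\,\psi(r)+O(\lambda^2)\big].
\]
Near $r=0$ the two terms have almost the same phase, and elsewhere the
second one dominates. So $g_m$ has no zero for small $\lambda$.

By (\ref{alpha}) and (\ref{swave}), for small $\lambda$ we have
$|\alpha_l|\le4|\alpha_m|$ when $l\ge1$, and
$|\alpha_0|\ge(\Lambda-3)|\alpha_m|$. After rescaling $t$ and dividing
by a constant, the coefficients of $\Pi$ approach those of $1+(-t)^m$
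as $\Lambda\to\infty$. For large $\Lambda$, then, $\Pi$ has no positive
root if $m$ is even, and one simple positive root if $m$ is odd. We fix
$\Lambda$, $Z$, the two additions to $A_*$, $\lambda$ and $\theta$ in
this order, and the proof is complete.
\hfill$\square$
\smallskip

Theorems 1, 3 and 4(a) hold in the {\em far field} as well, that is,
for the Fourier transform $\hat E(\kk,L)$ of the light leaving the
medium. In the proof of Theorem 2 we replace $M$ by
$-i\nabla=(\rr-J)/2z$. Like the operator (\ref{M}), this is a
combination of $J$ and $i\nabla$ with bounded coefficients, and of $J$
and $\rr$ with coefficients $O(1/z)$. The lemma bounds the derivatives
of $e^{iLk^2}(\hat E-\hat u)$, and the same steps give
\[
\hat E=c\,\frac{e^{-iLk^2}}{k^{a+2}}
\left[e^{im\varphi}U(0)+O(k^{-1/8})\right].
\]
The map $f\mapsto\widehat{Tf}(0)$ is again a nonzero bounded functional
on $\Sigma^2$, so the far-field intensity on the axis is positive.
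Parseval's identity preserves the ratio $\int X/\int I$. In Theorem
4(a) one uses $\hat E=e^{-iLk^2}\hat A(\kk-\qq)$.

In conclusion, the survival of coherence singularities in a nonlinear
medium requires neither a soliton nor a stable or symmetric beam. The
net charge of the mutual coherence function is fixed by the center of
the mask, and an odd charge forces zeros of the cross-correlation at
every distance. The rings themselves are protected only modulo two, so
counting them does not in general measure the charge after nonlinear
propagation. These are statements about the paraxial model. Without
inversion symmetry the protected zeros may lie in the faint halo, and
the beams of Theorem 4(b) are specially shaped and nearly coherent. We
have not determined how many rings a plain Gaussian illumination
retains.

\end{document}
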